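# Bounds on supertransitivity that do not depend on the index

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is not known whether a subfactor of index greater than 4, other than Temperley-Lieb, can have arbitrarily high supertransitivity. We prove two restrictions that are uniform in the index. First, if a finite depth subfactor is $s$-supertransitive, then every prime ideal of norm at most $s$ in the field generated by its index divides its global index. So when the global index is odd and the index has degree $h$, we have $s\le 2^h-1$. The Haagerup and extended Haagerup subfactors attain this bound, and equality forces their rotational eigenvalue to be $-1$. Second, if the graph planar algebra of a finite graph contains a planar algebra of large finite supertransitivity, then the second eigenvalue of the graph is at most about the square root of its norm.

## 1. Introduction

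The principal graph of a subfactor begins with an unbranched chain, whose length is called the *supertransitivity*. The Haagerup subfactor [AH, P] has supertransitivity 3, the Asaeda-Haagerup subfactor [AH] has supertransitivity 5, and the extended Haagerup subfactor [BMPS] has supertransitivity 7. Above index 4, no larger finite value is known. Whether there is a universal bound is one of the main questions left open by the classification of small index subfactors; see [JMS].

The standard results in this direction treat one family of graphs at a time. Haagerup's list [H] contained an infinite family of candidates, obtained by lengthening one leg of a graph. Asaeda and Yasuda [AY] showed that only two of these have cyclotomic index. Calegari, Morrison and Snyder [CMS] proved finiteness for any family made by lengthening one leg, and Calegari and Guo [CG] allowed several legs. The triple point obstructions, such as the one in [J3], assume a particular shape near the first branch point.

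Recent work produces infinite families of fusion categories whose dimensions are arbitrarily large quadratic irrationals [RW, Hu]. This makes it natural to look for bounds that depend on neither the shape of the graph nor the size of the index. In this paper we prove two.

The first resembles the fact that the order of an $s$-transitive permutation group is divisible by every prime up to $s$. The *global index* $D$ of a finite depth subfactor is the sum of the squared dimensions of the even vertices of its principal graph.

**Theorem 1.1.** *Let $\mathcal P$ be a finite depth, $s$-supertransitive subfactor planar algebra with index $\delta^2$, and let $K=\mathbb Q(\delta^2)$. Every prime ideal of $K$ of norm at most $s$ divides $D$.*

*In particular, if $h=[K:\mathbb Q]$ and $p$ is a rational prime not dividing the norm of $D$, then $s\le p^h-1$.*

Thus when $D$ is odd, a quadratic index allows supertransitivity at most 3, and a cubic index allows at most 7. The Haagerup and extended Haagerup subfactors have odd global index and attain these two values.

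For the second theorem, write $\delta=q+q^{-1}$ with $q>1$. Let $PABG(G)$ denote the planar algebra of a finite connected bipartite graph $G$ of norm $\delta$.

**Theorem 1.2.** *Let $\mathcal P\subset PABG(G)$ be a subfactor planar algebra with $\delta>2$ and supertransitivity exactly $s$, where $4\le s<\infty$. If $t+t^{-1}$ is an eigenvalue of $G$ with $1<t<q$, then*
$$t^{s}\le 8(s+2)\,q^{(s+5)/2}.$$

As $s$ grows, this says that $t\le q^{1/2+o(1)}$, with an error term independent of $q$. The theorem applies to the principal graph of any finite depth subfactor, which gives the following absolute bound.

**Corollary 1.3.** *Let $\mathcal P$ be a finite depth subfactor planar algebra of index $I>4$. Its supertransitivity is less than $180$ if either of the following holds.*

1. *Some Galois conjugate of $I$, other than $I$, is at least $I^{2/3}+2$.*
2. *The principal graph has two vertices at distance at least $4$, each with at least $I^{2/3}+2$ neighbors.*

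These results do not settle the question of a universal bound. Section 6 describes the case that remains.

Both proofs build on ideas from elsewhere. Kashina, Sommerhäuser and Zhu [KSZ] used the vanishing of Frobenius-Schur indicators to prove Cauchy's theorem for Hopf algebras, and Ng and Schauenburg [NS] extended the theory of indicators to spherical categories. We compare a Galois-twisted form of this vanishing with a count of Temperley-Lieb diagrams. Theorem 1.2 uses a quadratic tangle in the sense of Jones [J3]. The idea of getting a spectral gap from one local estimate is that of Żuk's criterion [Z], which Vaes and Valvekens [VV] adapted to tensor categories.

Section 2 collects the background we need. Section 3 proves Theorem 1.1 and treats the case of equality. Section 4 estimates a quadratic tangle, and Section 5 deduces Theorem 1.2 and its corollary.

## 2. Background on planar algebras

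### 2.1. Supertransitivity

We follow the conventions of [J1, P]. A subfactor planar algebra $\mathcal P$ is spherical, closed circles count for $\delta$, and $\langle x,y\rangle=\operatorname{tr}(y^*x)$ is positive definite. The rotation by two strands is denoted $\rho$; it is unitary. We write
$$[k]_t=\frac{t^k-t^{-k}}{t-t^{-1}},\qquad [k]=[k]_q .$$

We allow boxes with different numbers of strands on the top and bottom. These compose by stacking, and $\otimes$ denotes horizontal juxtaposition. Shadings are omitted when the picture determines them.

**Definition.** $\mathcal P$ is *$s$-supertransitive* if the Temperley-Lieb diagrams form a basis of $\mathcal P_{k,\pm}$ for all $k\le s$. Its *supertransitivity* is the largest such $s$.

Suppose that $\delta>2$ and that the supertransitivity is exactly $s$. The Temperley-Lieb diagrams are then linearly independent at every level, and
$$\mathcal P_{s+1,+}=TL_{s+1}\oplus W,\qquad W=TL_{s+1}^{\perp}\ne0 .$$
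Capping off an element of $W$ gives an element of $\mathcal P_s=TL_s$ that is orthogonal to $TL_s$. So every cap kills $W$. We call $W$ the *low weight space*.

The Jones-Wenzl idempotent $f^{(k)}$ has trace $[k+1]$. Up to a scalar, it is the only element of $TL_k$ killed by every cap on top. Wenzl's relation [W] gives
$$f^{(k)}\otimes 1\cong f^{(k+1)}\oplus f^{(k-1)}.$$

We also use the following standard decomposition [KL].

**Fact 2.1.** *Let $\delta>2$. The corner of $TL_{2a}$ cut down by $f^{(a)}\otimes f^{(a)}$ is spanned by orthogonal minimal projections $p_0,\dots,p_a$, with $\operatorname{tr}(p_j)=[2j+1]$. The projection $p_j$ factors through the tangle that joins the two copies of $f^{(a)}$ by $a-j$ nested caps.*

Haagerup's gap is needed only to make our constants explicit.

**Fact 2.2** ([H], see also [JMS])**.** *An irreducible subfactor planar algebra with $\delta>2$, other than Temperley-Lieb, has $\delta^2\ge\frac{5+\sqrt{13}}2$. Hence $q^2>1.72$ and $\log q>0.271$.*

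### 2.2. The planar algebra of a bipartite graph

Let $\lambda$ be the Perron-Frobenius eigenvector of $G$, normalized so that $\sum\lambda(x)^2=1$ on each side of the bipartition. A $0$-box of $PABG(G)$ is a function $\phi$ on the even vertices or on the odd vertices. Set
$$Z(\phi)=\sum_x\lambda(x)^2\phi(x).$$
For a $k$-box $y$, define $Z(y)$ by first closing up $y$ with the trace tangle.

**Fact 2.3** ([J2])**.** *The evaluation of closed diagrams by $Z$ is invariant under spherical isotopy, and $\langle x,y\rangle=Z(y^*x)$ is positive definite. Surrounding a $0$-box $\phi$ by a closed circle gives the $0$-box*
$$(\Delta\phi)(x)=\sum_{\text{edges }x-y}\frac{\lambda(y)}{\lambda(x)}\,\phi(y).$$

The notation $\mathcal P\subset PABG(G)$ means an embedding of planar $*$-algebras. On $\mathcal P$, the functional $Z$ agrees with $\operatorname{tr}$.

**Fact 2.4** ([JP])**.** *A finite depth subfactor planar algebra embeds in the planar algebra of its principal graph.*

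### 2.3. The even part and its indicators

If $\mathcal P$ has finite depth, the projections in the spaces $\mathcal P_{2k,+}$ form a spherical fusion category $\mathcal C$, called the *even part*. Its simple objects are the even vertices of the principal graph. Their dimensions $d_V$ are algebraic integers, and $D=\sum_V d_V^2$.

For an object $Y$ and an integer $a\ge1$, the *Frobenius-Schur indicator* $\nu_a(Y)$ is the trace of the cyclic rotation on $\operatorname{Hom}(\mathbf 1,Y^{\otimes a})$.

Each simple object $U$ of the Drinfeld center of $\mathcal C$ has a twist $\omega_U$, which is a root of unity. Let $N$ be the least common multiple of the orders of these twists. We use the same letter $U$ for the underlying object of $\mathcal C$.

**Fact 2.5** ([NS, Theorem 4.1])**.** *For every object $Y$ of $\mathcal C$ and every $a\geq 1$,*
$$\nu_a(Y)=\frac1D\sum_U \omega_U^{\,a}\,d_U\,\dim\operatorname{Hom}_{\mathcal C}(U,Y).$$

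**Fact 2.6** (Cauchy's theorem, [BNRW, Theorem 3.9])**.** *The numbers $D$ and $N$ have the same prime ideal divisors in $\mathbb Z[e^{2\pi i/N}]$.*

In particular, if a rational prime $p$ divides $N$, then every prime ideal above $p$ divides $D$. This holds in any number field containing $D$, as one sees by passing to the compositum with $\mathbb Q(e^{2\pi i/N})$.

## 3. Small primes divide the global index

Throughout this section $\mathcal P$ has finite depth and $s\ge2$. (For $s\le 1$, Theorem 1.1 is vacuous.) Let $Y$ be the object $f^{(2)}$ of $\mathcal C$. We compute $\nu_a(Y)$ in two ways, first with diagrams and then with the Galois group.

### 3.1. Indicators in Temperley-Lieb

**Lemma 3.1.** *We have $\nu_1(Y)=0$, and $\nu_a(Y)=1$ for $2\le a\le s$. If $\delta>2$ and the supertransitivity is exactly $s$, then also*
$$\nu_{s+1}(Y)=1+\operatorname{Tr}(\rho|_W).$$

*Proof.* An $a$-box has $a$ shaded boundary intervals. Call a cap *short* if it joins the two endpoints of one of them. The space $\operatorname{Hom}(\mathbf 1,Y^{\otimes a})$ consists of the elements of $\mathcal P_{a,+}$ killed by all $a$ short cappings, and its cyclic rotation is $\rho$.

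Let $a\le s$, and let $V_a\subset TL_a$ be the span of the diagrams containing a short cap. Then $\operatorname{Hom}(\mathbf 1,Y^{\otimes a})=V_a^\perp$. Since $\rho$ is unitary and preserves $V_a$, its trace on $V_a^\perp$ equals its trace on $TL_a/V_a$. The diagrams with no short cap form a basis of this quotient, and $\rho$ permutes them. So $\nu_a(Y)$ is the number of rotation invariant diagrams with no short cap.

For $a=1$ there is no such diagram. Let $a\ge2$. Every diagram has a cap joining two adjacent boundary points. If this cap is not short, it joins the endpoints of an unshaded interval. Rotation invariance then puts a cap on every unshaded interval. This determines exactly one diagram, and that diagram has no short cap.

For $a=s+1$, the same count applies to $TL_{s+1}$. Every cap kills $W$, so all of $W$ lies in $\operatorname{Hom}(\mathbf 1,Y^{\otimes a})$. This adds $\operatorname{Tr}(\rho|_W)$ to the trace. ∎

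### 3.2. Indicators at the norm of a prime

**Lemma 3.2.** *The dimension of every object of $\mathcal C$ lies in $K=\mathbb Q(\delta^2)$. In particular $D\in K$.*

*Proof.* Let $\Lambda$ be the even-odd adjacency matrix of the principal graph. The vector $(d_V)$ is an eigenvector of the integer matrix $\Lambda\Lambda^t$ for the simple eigenvalue $\delta^2$, and $d_{\mathbf 1}=1$. It is therefore the unique solution of a linear system with coefficients in $K$. ∎

**Lemma 3.3.** *Let $\mathfrak p$ be a prime ideal of $K$ that does not divide $D$, and let $a$ be its norm. Then $\nu_a(Y)=0$.*

*Proof.* By Fact 2.6, the rational prime below $\mathfrak p$ does not divide $N$. So $\mathfrak p$ is unramified in $K(e^{2\pi i/N})$. Its Frobenius automorphism $\sigma$ fixes $K$ and raises each $N$-th root of unity to the power $a$.

By Lemma 3.2, $\sigma$ fixes $D$ and every $d_U$. Applying $\sigma$ to Fact 2.5 gives
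$$\sigma(\nu_1(Y))=\frac1D\sum_U\omega_U^{\,a}\,d_U\,\dim\operatorname{Hom}_{\mathcal C}(U,Y)=\nu_a(Y).$$
The left side is zero by Lemma 3.1. ∎

*Proof of Theorem 1.1.* Suppose that $\mathfrak p$ has norm $a\le s$ and does not divide $D$. Then $\nu_a(Y)=1$ by Lemma 3.1 and $\nu_a(Y)=0$ by Lemma 3.3, a contradiction.

For the last statement, take any prime ideal above $p$. It does not divide $D$, so its norm exceeds $s$. Its norm is also at most $p^h$. ∎

**Corollary 3.4.** *Fix $h$ and $k$. Consider the finite depth subfactors whose index has degree at most $h$ and for which the norm of $D$ has at most $k$ distinct prime factors. All of them have supertransitivity less than $p_{k+1}^{\,h}$, where $p_{k+1}$ is the $(k+1)$-st prime.*

The same two lemmas describe the case of equality.

**Theorem 3.5.** *Suppose that $\delta>2$, that the supertransitivity is exactly $s$, and that $s+1$ is the norm of a prime ideal of $K$ not dividing $D$. Then $\operatorname{Tr}(\rho|_W)=-1$.*

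*Proof.* By Lemmas 3.1 and 3.3, $0=\nu_{s+1}(Y)=1+\operatorname{Tr}(\rho|_W)$. ∎

### 3.3. The Haagerup and extended Haagerup planar algebras

Write $x=\delta^2$. In both examples the principal graph has three legs, and the root is at the end of one of them. A graph automorphism exchanges the other two legs, so together they contribute twice an algebraic integer to $D$. In both examples $W$ is one-dimensional.

**Example 1.** The Haagerup graph has legs of lengths $3,3,3$, so $s=3$. Its index satisfies $x^2-5x+3=0$. This polynomial is irreducible modulo 2, so $(2)$ is a prime ideal of norm 4. Modulo 2,
$$D\equiv 1+[3]^2\equiv(1+[3])^2=x^2\not\equiv0 .$$
So $D$ is odd and $s=2^2-1$.

**Example 2.** The extended Haagerup graph has legs of lengths $7,3,3$, so $s=7$. Its index satisfies $x^3-8x^2+17x-5=0$ [BMPS]. This polynomial is irreducible modulo 2, so $(2)$ is a prime ideal of norm 8. Modulo 2,
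$$D\equiv\big(1+[3]+[5]+[7]\big)^2=x^2(x-2)^4\not\equiv0 .$$
So $D$ is odd and $s=2^3-1$.

Theorem 1.1 is therefore sharp in degrees 2 and 3. In both examples Theorem 3.5 shows that the low weight generator $T$ satisfies $\rho(T)=-T$. This relation is part of the presentations in [P] and [BMPS], where it comes from the quadratic tangles formulas of [J3]. Here it follows from the arithmetic of the index and the global index.

Theorem 1.1 also forces certain primes to appear in $D$. In Examples 1 and 2, the index generates a prime ideal of norm 3 and 5 respectively, and this ideal must divide $D$. The Asaeda-Haagerup subfactor has quadratic index and $s=5$, so its global index cannot be odd.

## 4. A quadratic tangle

We now take $\mathcal P\subset PABG(G)$ as in Theorem 1.2. We no longer assume finite depth. Let $\theta=t+t^{-1}$ be an eigenvalue of $G$ with $1<t<q$, and put
$$r_k=\frac{[k+1]_t}{[k+1]_q}\in(0,1].$$

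The goal of this section is the following inequality.

**Theorem 4.1.** *Let $a$ and $b$ be integers with $a+b=s+2$ and $2\le a\le s/2$. Then*
$$|r_s-r_{s+2}|\le\sqrt{\frac{[a+1][b+1]}{[s+1][2a-1]}}\;\sqrt{(1-r_a^2)(1-r_b^2)} .$$

We will evaluate one closed diagram exactly, and then bound it by cutting it in a different direction.

### 4.1. A trace attached to an eigenvector

Let $v$ be a real eigenvector of $G$ with eigenvalue $\theta$. Since $\theta\ne0$, its restrictions to the two sides of $G$ have the same norm, which we take to be 1. The functions $\phi_\pm=v/\lambda$ on the two sides are then self-adjoint $0$-boxes, and
$$Z(\phi_\pm^2)=1,\qquad \Delta\phi_\pm=\theta\,\phi_\mp .$$

For a $k$-box $y$, let $\phi_Ly$ denote $y$ with $\phi_+$ or $\phi_-$ inserted in its leftmost region, according to the shading. Define $\phi_Ry$ in the same way using the rightmost region. Set
$$\chi(y)=Z(\phi_L\phi_R\,y).$$

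**Lemma 4.2.** *We have $\chi(yy')=\chi(y'y)$ whenever both products are defined, and $\chi(f^{(k)})=[k+1]_t$.*

*Proof.* The closed diagrams for $\chi(yy')$ and $\chi(y'y)$ are isotopic.

In $\chi(y\otimes1)$, the rightmost strand closes up to a circle around $\phi_\pm$. So $\chi(y\otimes1)=\theta\chi(y)$. Wenzl's relation now gives
$$\chi(f^{(k+1)})=\theta\chi(f^{(k)})-\chi(f^{(k-1)}).$$
The initial values are $\chi(f^{(0)})=1$ and $\chi(f^{(1)})=\theta$, and the formula follows. ∎

### 4.2. Two low weight boxes joined by $s$ strands

Choose a nonzero $S\in W$, and draw it with $s$ strands on the bottom and $s+2$ on top. Then $S^*S$ lies in $\mathcal P_s=TL_s$ and is killed by every cap. After rescaling $S$, we may assume that $S^*S=f^{(s)}$.

It follows that $SS^*$ is a projection of trace $[s+1]$. It lies under $f^{(s+2)}$, because every cap on top kills $S$. Define
$$B=SS^*-\frac{[s+1]}{[s+3]}\,f^{(s+2)}\in\mathcal P_{s+2}.$$

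**Lemma 4.3.** *The element $B$ has the following properties.*

1. *Every cap on the top or bottom kills $B$.*
2. *Closing up two or more strands of $B$ on the left, or on the right, gives zero.*
3. $\operatorname{tr}(B^*B)\le[s+1]$.
4. $\chi(B)=[s+1]\,(r_s-r_{s+2})$.

*Proof.* Property (1) holds for both terms of $B$.

For (2), closing up $j\ge2$ strands on one side gives an element of $\mathcal P_{s+2-j}=TL_{s+2-j}$. This element is killed by every cap on top, so it is a multiple of a Jones-Wenzl idempotent. By sphericality its trace is $\operatorname{tr}(B)=0$, so it vanishes.

For (3), we compute $\operatorname{tr}(B^*B)=[s+1]-[s+1]^2/[s+3]$.

For (4), Lemma 4.2 gives $\chi(SS^*)=\chi(S^*S)=[s+1]_t$ and $\chi(f^{(s+2)})=[s+3]_t$. ∎

### 4.3. Cutting in the other direction

Divide the top strands of $B$ into $a$ on the left and $b$ on the right, and do the same on the bottom. Turn $B$ a quarter turn, so that the $2a$ left strands are on top and the $2b$ right strands are on the bottom. Call the result $\widetilde B$.

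**Lemma 4.4.** *We have*
$$\widetilde B\widetilde B^*\le\frac{[s+1]}{[2a-1]}\cdot 1 .$$

*Proof.* Since $2a\le s$, the positive element $\widetilde B\widetilde B^*$ lies in $TL_{2a}$. By Lemma 4.3(1), it lies in the corner cut down by $f^{(a)}\otimes f^{(a)}$. So by Fact 2.1 it equals $\sum_j\mu_jp_j$, with all $\mu_j\ge0$.

Putting $a-j$ nested caps in the middle of the top of $\widetilde B$ is the same as closing up $a-j$ strands of $B$ on the left. By Lemma 4.3(2), $p_j\widetilde B=0$ for $j\le a-2$. Only $\mu_a$ and $\mu_{a-1}$ can be nonzero, and
$$\mu_a[2a+1]+\mu_{a-1}[2a-1]=\operatorname{tr}(\widetilde B\widetilde B^*)=\operatorname{tr}(B^*B)\le[s+1].$$
So both are at most $[s+1]/[2a-1]$. ∎

Draw the elements of $PABG(G)_k$ with all $2k$ strands pointing up. Stacking $\widetilde B$ on top then defines a linear map
$$PABG(G)_b\longrightarrow PABG(G)_a,$$
whose adjoint is given by stacking $\widetilde B^*$. The difference of the two sides in Lemma 4.4 has the form $y^*y$ for some $y\in\mathcal P_{2a}$. By the positivity in Fact 2.3, the map therefore has operator norm at most $\sqrt{[s+1]/[2a-1]}$.

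*Proof of Theorem 4.1.* Bend $f^{(k)}$ into $k$ nested cups. Let $\xi_k\in PABG(G)_k$ be this diagram with $\phi_\pm$ in the innermost region. Let $\eta_k$ be the same diagram with $\phi_\pm$ in the outermost region instead. Sphericality and Lemma 4.2 give
$$\|\xi_k\|^2=\|\eta_k\|^2=[k+1],\qquad\langle\xi_k,\eta_k\rangle=[k+1]_t .$$
So the vector $\xi_k^\circ=\xi_k-r_k\eta_k$ satisfies
$$\|\xi_k^\circ\|^2=[k+1]\,(1-r_k^2).$$

In the closed diagram for $\chi(B)$, use sphericality to close the left $a$ strands around $\phi_L$ and the right $b$ strands around $\phi_R$. By Lemma 4.3(1), we may insert $f^{(a)}$ and $f^{(b)}$ on these two groups of strands. This shows that
$$\chi(B)=\langle\widetilde B\,\xi_b,\xi_a\rangle .$$

Pairing $\widetilde B$ with $\eta_a$ closes up $a\ge2$ strands of $B$ on the left, with nothing inside them. This gives zero by Lemma 4.3(2). The same holds for $\eta_b$ on the right. Therefore
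$$|\chi(B)|=|\langle\widetilde B\,\xi_b^\circ,\xi_a^\circ\rangle|\le\sqrt{\frac{[s+1]}{[2a-1]}}\;\|\xi_a^\circ\|\,\|\xi_b^\circ\| .$$
Now apply Lemma 4.3(4) and divide by $[s+1]$. ∎

## 5. Graph planar algebras containing a supertransitive planar algebra

Both sides of Theorem 4.1 vanish at $t=q$. To exclude eigenvalues close to $\delta$, we cancel a common factor. Put $u=t/q$.

**Lemma 5.1.** *For all $k\geq 0$ we have $r_k\ge u^k$ and $1-r_k^2\le k(1-u^2)$. Moreover*
$$r_s-r_{s+2}\ge\tfrac16\,u^s(1-u^2).$$

*Proof.* Since $t<q$,
$$[k+1]_t=t^k\sum_{j=0}^kt^{-2j}\ge t^k\sum_{j=0}^kq^{-2j}=u^k[k+1]_q .$$
So $r_k\ge u^k$, and hence $1-r_k^2\le1-u^{2k}\le k(1-u^2)$.

Next, set
$$R(t)=\frac{[s+3]_t}{[s+1]_t}=\theta^2-2-\frac{[s-1]_t}{[s+1]_t}.$$
The last fraction is a decreasing function of $t>1$. Thus $R(q)\le\delta^2$, and
$$R(q)-R(t)\ge\delta^2-\theta^2=(q^2-t^2)(1-q^{-2}t^{-2})\ge(q^2-1)(1-u^2).$$
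It follows that
$$r_s-r_{s+2}=r_s\,\frac{R(q)-R(t)}{R(q)}\ge u^s\,\frac{q^2-1}{\delta^2}\,(1-u^2).$$
The function $(q^2-1)/\delta^2$ increases with $q$, and it exceeds $1/6$ when $q^2\ge1.72$. Fact 2.2 completes the proof. ∎

*Proof of Theorem 1.2.* Take $a=\lfloor s/2\rfloor$ and $b=s+2-a$. From the bounds $q^k\le[k+1]\le q^k/(1-q^{-2})$ and Fact 2.2,
$$\sqrt{\frac{[a+1][b+1]}{[s+1][2a-1]}}\le\frac{q^{2-a}}{1-q^{-2}}\le2.4\,q^{2-a}.$$

Theorem 4.1 and Lemma 5.1 now give
$$\tfrac16\,u^s(1-u^2)\le2.4\,q^{2-a}\sqrt{ab}\,(1-u^2).$$
Cancel $1-u^2$, and use $\sqrt{ab}\le(s+2)/2$ and $a\ge(s-1)/2$. We obtain
$$t^s=q^su^s\le7.2\,(s+2)\,q^{s+2-a}\le8(s+2)\,q^{(s+5)/2}. \qquad\blacksquare$$

**Corollary 5.2.** *For each $\gamma>1/2$ there is a number $s(\gamma)$ with the following property. Suppose that $G$ has an eigenvalue $t+t^{-1}$ with $q^\gamma\le t<q$. Then every subfactor planar algebra in $PABG(G)$, other than Temperley-Lieb, has supertransitivity less than $s(\gamma)$. One may take $s(2/3)=180$.*

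*Proof.* We may assume that $s\ge4$. Theorem 1.2 gives
$$\Big(\big(\gamma-\tfrac12\big)s-\tfrac52\Big)\log q\le\log\big(8(s+2)\big).$$
Since $\log q>0.271$, this bounds $s$ in terms of $\gamma$ alone.

For $\gamma=2/3$ and $s=180$, the left side exceeds $7.4$ and the right side is less than $7.3$. Beyond that point the left side grows faster than the right. ∎

*Proof of Corollary 1.3.* Let $G$ be the principal graph, so that $\mathcal P\subset PABG(G)$ by Fact 2.4. Since $\mathcal P$ has finite depth and $I>4$, it is not Temperley-Lieb.

We claim that in both cases $G$ has an eigenvalue $0<\theta<\delta$ with $\theta^2\ge I^{2/3}+2$.

In case (1), every Galois conjugate of $I$ is an eigenvalue of the integer matrix $\Lambda\Lambda^t$. It is therefore the square of an eigenvalue of $G$.

In case (2), the two vertices and their neighbors induce two disjoint stars with no edges between them. Each star has squared norm at least $I^{2/3}+2$. By eigenvalue interlacing, the second largest eigenvalue of $G$ is at least the smaller of their two norms. It is less than $\delta$ because $G$ is connected. This proves the claim.

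Finally, $I^{2/3}=(q+q^{-1})^{4/3}\ge q^{4/3}+q^{-4/3}$, so $\theta\ge q^{2/3}+q^{-2/3}$. Corollary 5.2 applies with $\gamma=2/3$. ∎

## 6. The remaining case

Suppose there is a sequence of finite depth subfactors with indices $I_n>4$ and supertransitivities $s_n\to\infty$. Write $\sqrt{I_n}=q_n+q_n^{-1}$, and let $h_n$ be the degree of $I_n$. Our two theorems say the following about it.

- Every Galois conjugate of $I_n$, other than $I_n$ itself, is at most $I_n^{1/2+o(1)}+2$.
- The norm of the global index is divisible by every rational prime $p\le s_n^{1/h_n}$.

The first statement follows from Theorem 1.2, since $\log q_n$ is bounded below, and the second from Theorem 1.1. We have not been able to rule out a sequence satisfying both. Even for quadratic indices, a universal bound would require handling subfactors whose global index is divisible by all small primes.
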